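\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cP}{\mathcal P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
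\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\de}{\boldsymbol\delta}
\newcommand{\del}{\partial}

\begin{document}

\title{Flat surfaces and the functoriality of tangle Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Eftekhary showed that cobordisms between colored tangles induce
functorial maps on tangle Floer homology. We give a simpler proof. The surface
in a cobordism is pushed into one three-dimensional slice, where it acts on the
Floer complex by a diagonal matrix. This action is an invariant because it can
be expressed through two changes of coefficients. The surface therefore needs
no Cerf theory and no holomorphic curve counts of its own, and the stability
hypothesis can be dropped. We also correct the treatment of infinite sets of
$\Spc$ structures, for which the defining sum may diverge.
\end{abstract}

\maketitle
\tableofcontents

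\section{Introduction}

\subsection{Background and definitions}
Heegaard Floer homology and its cobordism maps are due to Ozsv\'ath and Szab\'o
\cite{OS04,OS06}. Juh\'asz carried the hat version over to sutured manifolds
\cite{J06}, and Alishahi and Eftekhary found a common refinement of these
theories \cite{AE1}. In \cite{AE} they name it tangle Floer homology and prove
that it is functorial under cobordisms. Our purpose is to give a simpler proof
of that theorem. We begin with their definitions. Throughout, $\F=\Z/2\Z$, $\A$
is a commutative $\F$-algebra and $\M$ is an $\A$-module.

\begin{defn}
A \emph{balanced tangle} $(M,T)$ consists of a compact oriented three-manifold
without closed components, a splitting $\del M=\del^-M\amalg\del^+M$, and a
union $T$ of disjoint arcs from $\del^-M$ to $\del^+M$ which meets every
component of $\del M$. On each component of $M$ we require
$\chi(\del^-M)=\chi(\del^+M)$.

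A \emph{coloring} $u$ assigns an element of $\A$ to each arc. Write $u(S)$ for
the product of the colors ending on a component $S$ of $\del M$. We require that
$u(S)=0$ if $S$ has positive genus, and that
$\sum_{S\subset\del^-M}u(S)=\sum_{S\subset\del^+M}u(S)$ on each component of
$M$. An \emph{$\A$-tangle} is a colored balanced tangle with a class
$\fs\in\Spc(M)$, that is, a homology class of nowhere zero vector fields
entering along $\del^-M$ and leaving along $\del^+M$.
\end{defn}

An $\A$-tangle has a Floer complex $\CF$ over $\A$ \cite{AE1}, and
$\HF^\M=H_*(\CF\otimes_\A\M)$. These modules are functorial under
diffeomorphisms; we include a proof in Section~\ref{sec:nat}.

\begin{defn}
A \emph{cobordism} $(W,F)$ from $(M,T)$ to $(M',T')$ is a compact oriented
four-manifold with a properly embedded oriented surface, both with corners and
without closed components. Its boundary consists of $-(M,T)$, of $(M',T')$, and
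of a horizontal part $(\del_hW,\del^-F\amalg\del^+F)\cong(\del M,\del T)\times I$.
A \emph{coloring} assigns $u_c\in\A$ to each component $F_c$ of $F$ and must
restrict to colorings of both ends.
\end{defn}

We do not assume, as \cite{AE} does, that $(W,F)$ is \emph{stable}, i.e.\ that
each $F_c$ other than a disk contains several arcs of $T$ and of $T'$. The
product structure on the horizontal part is unique up to an isotopy which may
move $\del M'$ \cite[Lemma 3.5]{W}, and we do not record it.

Let $\Spc(W)$ be the set of $\Spc$ structures relative to the standard one on
$\del_hW$. It is affine over $H^2(W,\del_hW)$ and does not involve $F$. An
\emph{affine set} is a subset $\fT=\ft+\PD(H)$, where $H$ is a subgroup of
$H_2(W)$; equivalently, it is a coset whose elements agree on $M$ and $M'$. We
take for $H=H(\fT)$ the largest such subgroup, and call $\fT$ \emph{isotropic}
if the intersection form vanishes on $H(\fT)$. One-element sets are isotropic.

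The category $\A\text{-}\mathsf{Tangles}$ has $\A$-tangles as objects, and
colored cobordisms with affine sets as morphisms. The affine set of a
composition consists of all $\ft$ whose restrictions lie in the two given sets.
Diffeomorphisms are included as mapping cylinders.

\subsection{Main results}

\begin{thm}\label{thm:maps}
Every colored cobordism $(W,F)$ and every $\ft\in\Spc(W)$ determine an
$\A$-homomorphism
\[
f_{W,F,\ft}:\HF^\M(M,T,\ft|_M)\longrightarrow\HF^\M(M',T',\ft|_{M'}),
\]
which is a diffeomorphism invariant, is natural in $\M$, and has the following
properties.
\begin{enumerate}
\item The mapping cylinder of a diffeomorphism $d$ induces $d_*$.
\item If $(W,F)$ is $(W_1,F_1)$ followed by $(W_2,F_2)$, then
\[
f_{W_2,F_2,\ft_2}\circ f_{W_1,F_1,\ft_1}
=\sum_{\ft|_{W_1}=\ft_1,\ \ft|_{W_2}=\ft_2}f_{W,F,\ft},
\]
and only finitely many terms are nonzero.
\item Suppose that $\fT$ is isotropic, or that all colors act locally
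nilpotently on $\M$. Then the sum $f_{W,F,\fT}=\sum_{\ft\in\fT}f_{W,F,\ft}$ is
finite on each element.
\end{enumerate}
\end{thm}

For stable cobordisms these are the maps of \cite{AE}
(Proposition~\ref{prop:compare}). The main theorem of that paper,
\cite[Theorem 1.2]{AE}, follows.

\begin{thm}\label{thm:functor}
For all $\A$ and $\M$, the functor $\HF^\M$ extends from diffeomorphisms to a
functor
\[
\HF^\M:\A\text{-}\mathsf{Tangles}\longrightarrow\A\text{-}\mathsf{Modules}
\]
whose value is $f_{W,F,\fT}$ whenever $\fT$ is isotropic. For arbitrary affine
sets, the identity
$f_{W_2,F_2,\fT_2}\circ f_{W_1,F_1,\fT_1}=f_{W,F,\fT}$ holds whenever its three
sums are finite on each element. In particular, $f_{W,F,\fT}$ defines a functor,
for all affine sets, on the tangles whose colors act locally nilpotently on $\M$.
\end{thm}

The statement differs from that of \cite{AE} in one respect. There the value is
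declared to be $f_{W,F,\fT}$ for every $\fT$. This sum need not exist
(Example~\ref{ex:diverge}), so some change is necessary. The finiteness argument
in \cite{AE} applies to the affine sets that come from cutting $W$ into layers,
and these are isotropic. We prove the functor identity in every case where the
sums make sense. To obtain a functor on the whole category for arbitrary $\M$,
we send non-isotropic morphisms to zero.

\subsection{The method and earlier work}
The proof in \cite{AE} cuts $F$ into bands. It needs a Cerf theory for the pair
$(W,F)$, a distinguished class in an auxiliary tangle built from $F$, Heegaard
triples for systems of bands, invariance under arc slides, and a triangle count
for products of distinguished classes. For links, Zemke's independent
construction \cite{Z1} allows more general decorations, and also proceeds
through elementary pieces and the relations among them. Juh\'asz's construction
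for the hat theory \cite{J16} rests on the contact gluing map.

We use none of these ingredients. Let $N$ be a regular neighborhood of $M\cup F$,
let $V$ be the rest of $W$, and let $Y$ be the three-manifold between them. All
of $F$ can be pushed into $Y$, and then into a Heegaard surface, where it becomes
a subsurface $P=\coprod P_c$. We put
\[
f_{W,F}=f_V\circ\rho_F\circ f_N,\qquad
\rho_F(\x)=\prod_c u_c^{|\x\cap P_c|}\cdot\x,
\]
where $f_N$ and $f_V$ are ordinary handle maps. A count of intersection points
shows that $\rho_F$ commutes with the differential and with the handle maps. It
is independent of the diagram because $\rho_F=h\circ v^{-1}$, where $v$ and $h$
are changes of coefficients in the complex of $T\cup T'$.

Several ideas come from earlier work. For one saddle in a grid diagram, maps like
$\rho_F$ appear in \cite{S2} and \cite[Chapter 8]{OSS}. The subsurface $P$ and
the meaning of $|\x\cap P|$ are from Juh\'asz's work on surface decompositions
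\cite{J08}. The maps $v$ and $h$ are modeled on those in the integer surgery
formula \cite{OSint}, and Zemke \cite{Z2} computes certain link cobordism maps
from a specialization of variables and the Alexander grading. Both \cite{J16} and
\cite{AE} isolate a neighborhood of the surface in some form.

Sections~\ref{sec:tubes} and~\ref{sec:vertical} are a condensed version of the
usual construction of handle maps \cite{OS06,J16,Z3,AE}. We give the proofs so
that nothing from \cite{AE} is assumed. The published foundations on which we
rely are stated where they are introduced.

\subsection{Outline of the paper}
Section~\ref{sec:diagrams} treats admissibility and collects standard facts.
Section~\ref{sec:tubes} contains the one gluing computation that we need, and
deduces naturality. Section~\ref{sec:vertical} deals with cobordisms in which $F$
is a product. The new argument is in Sections~\ref{sec:flat} and~\ref{sec:map}.
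Section~\ref{sec:special} compares the result with \cite{AE} and gives the
divergent example.

\section{Heegaard diagrams, admissibility and polygon maps}\label{sec:diagrams}

We work in the cylindrical setting of \cite{L}, with generic almost complex
structures. The module $\M$ is omitted from the notation. In a product of Floer
classes, one factor has coefficients in $\M$ and the others have coefficients in
$\A$.

\subsection{Admissibility}
A \emph{diagram} $(\Sigma,\ga^0,\dots,\ga^r,\z)$ has colored basepoints, and each
pair of its families of curves presents a colored balanced tangle. Two families
are \emph{equivalent} if they are related by isotopies and handleslides in
$\Sigma\setminus\z$. Let $X$ be the four-manifold of the diagram; for a pair, it
is the product of the three-manifold with $I$. For a domain $D$, put
$n_\z(D)=\sum_z n_z(D)$ and, if $D\ge0$, $u(D)=\prod_z u_z^{n_z(D)}$.

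A domain $\cP$ is \emph{periodic} if its boundary is a sum of whole curves. It
then represents a class in $H_2(X)$. A polygon $\psi$ determines
$\ft(\psi)\in\Spc(X)$, and
\begin{equation}\label{eq:index}
\ft(\psi+\cP)=\ft(\psi)+\PD[\cP],\qquad
\mu(\psi+\cP)=\mu(\psi)+\langle c_1(\ft(\psi)),\cP\rangle+\cP\cdot\cP.
\end{equation}
See \cite[\S8]{OS04}, \cite[\S3]{GW} and \cite[\S5.1]{S1}. The familiar term
$2n_z(\cP)$ is absent because our vector fields are not modified along $T$. Thus
$c_1$ takes the value $2$ on a planar component of $\Sigma\setminus\ga^i$.

Call $D$ \emph{effective} if $D\ge0$ and each nonplanar component of each
$\Sigma\setminus\ga^i$ contains a basepoint at which $D$ vanishes. Only effective
domains have $u(D)\neq0$, and a nonnegative domain below an effective one is
effective.

Fix $\ft\in\Spc(X)$. Let $\Pi$ be a group of periodic domains which contains all
components of all $\Sigma\setminus\ga^i$. Call $\Pi$ \emph{positive} if
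$\langle c_1(\ft),\cP\rangle>0$ and $n_\z(\cP)>0$ for every nonzero effective
$\cP\in\Pi$. A diagram is \emph{admissible} for an isotropic set $\fT\ni\ft$ if
the periodic domains with classes in $H(\fT)$ form a positive group. By isotropy,
this does not depend on $\ft\in\fT$. It implies admissibility in the sense of
\cite{AE1}.

An admissible diagram has only finitely many effective polygons $\psi$ with given
corners, given index and $\ft(\psi)\in\fT$. Indeed, by Dickson's lemma any
infinite set of nonnegative domains contains a pair $\psi<\psi'$, and
\eqref{eq:index} gives $\mu(\psi)<\mu(\psi')$.

The next lemma is the usual winding argument \cite[\S5]{OS04}.

\begin{lem}\label{lem:wind}
Suppose that the elements of $\Pi$ with no boundary on $\ga^i$ form a positive
group in the diagram with $\ga^i$ deleted. Then $\Pi$ becomes positive after an
isotopy of $\ga^i$. The isotopy can avoid $\z$ and any given forest disjoint from
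$\ga^i$, and it can serve finitely many diagrams containing $\ga^i$ at once.
\end{lem}

For a single family $\Pi$ is always positive, so any $\Pi$ can be made positive
one family at a time.

\begin{proof}
By finger moves, make each component $A_k$ of $\Sigma\setminus\ga^i$ meet every
region of the smaller diagram in the same component of $\Sigma$. Choose disjoint
curves $c_j$, missing the forest and $\z$, such that a combination of curves of
$\ga^i$ is null-homologous if it has zero intersection with every $c_j$. In a thin
annulus parallel to $c_j$, apply to $\ga^i$ first $s$ right Dehn twists and then,
next to them, $s$ left Dehn twists. Do the opposite in a second annulus. This is
an isotopy. It does not change a periodic domain $\cP$ outside the annuli. At
suitable points inside them, it changes the multiplicity by
$\pm s\,(c_j\cdot\del_{\ga^i}\cP)$, with both signs occurring.

Suppose that positivity fails for arbitrarily large $s$. Normalize the offending
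domains in $\Pi\otimes\R$ and pass to a limit $\cP\neq0$. Then $\cP$ is effective
in the unwound diagram and violates one of the two inequalities. Moreover
$c_j\cdot\del_{\ga^i}\cP=0$ for all $j$. Hence $\cP=\cP'+\sum a_kA_k$, where $\cP'$
has no boundary on $\ga^i$, and we may take $\min a_k=0$ on each component of
$\Sigma$. The finger moves ensure that $\cP'\ge0$. So $\cP'$ is effective, and
$a_k=0$ when $A_k$ is not planar. The hypothesis extends to real domains, since
the effective ones form a finite union of rational polyhedral cones. Every
nonzero summand therefore satisfies both inequalities, a contradiction.
\end{proof}

\subsection{Standard facts}
We quote three facts from Floer theory and one from Morse theory. When a curve
meets a small Hamiltonian translate twice, $\theta^+$ and $\theta^-$ denote the
intersection points of higher and lower degree.

\smallskip\noindent\textbf{(F1)} \cite{AE1}.
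In admissible diagrams, counting rigid strips and triangles with weights $u(\psi)$
gives a differential $\del$ and chain maps $m_\ft$. Changes of almost complex
structure, isotopies, handleslides and stabilizations induce homotopy
equivalences. So does multiplication by the top generator for a small translate of
one family. These equivalences are defined over the universal ring, in which each
basepoint has its own variable. They preserve the decomposition by relative $\Spc$
structures on the tangle exterior, in which a variable shifts the class by the
dual of its meridian. Setting all variables to zero gives $\SFH$.

\smallskip\noindent\textbf{(F2)} \cite[Theorem 8.16]{OS04}, \cite{AE1}.
In a quadruple, let $\fT$ be the set of $\Spc$ structures with prescribed
restrictions to the triples $012$ and $023$. Suppose that the quadruple is
admissible for $\fT$, and that each periodic domain of the pair $13$ is a sum of
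periodic domains of cyclically consecutive pairs. Then, on homology,
\[
m(m(x,y),z)=\sum_{\ft\in\fT}m_\ft(x,m_\ft(y,z)).
\]
If two consecutive families are equivalent, the condition on periodic domains
holds and $\fT$ has one element.

\smallskip\noindent\textbf{(F3)} \cite[\S10]{OS04},
\cite[Theorem 2.14]{OS06}, \cite[\S12 and Appendix A]{L}.
Take the connected sum of a pair or triple, along a long neck, with a torus
carrying one curve for each family. For a pair, assume that the two curves meet
once. For a triple, assume that two curves are small translates and that the third
meets each of them once. Then the coefficients of $\del$, of continuation maps and
of $m$ are unchanged. Here the corner between the translates is taken to be
$\theta^+$ if it is an input and $\theta^-$ if it is the output.

\smallskip\noindent\textbf{(F4)} \cite{C}, \cite[\S4]{GK}.
Consider a cobordism of dimension $3$ or $4$ which is a product on its side
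boundary, and each component of which meets both ends. It has a handle
decomposition, ordered by index, with no handles of minimal or maximal index. Any
two are related within this class by isotopies, handle slides, and creations and
cancellations of pairs. In dimension $3$ this is the existence and stable
uniqueness of Heegaard surfaces.

\subsection{The top class}
Call a pair \emph{trivial} if it presents the result of $k$ surgeries on
$0$-spheres in a product tangle $(S,\z)\times I$. The standard example is $S$ with
$k$ tubes, each carrying its belt circle and a translate. We always use the $\Spc$
structure of the generators of this example. It is the only one with nonzero
$\SFH$, and $\SFH\cong H_*(T^k)$.

Work over the universal ring. A strip $\phi$ from $\x$ to $\y$ defines a relative
degree
\[
\operatorname{gr}(u^a\x,u^b\y)=\bigl(\mu(\phi),\ a+(n_z(\phi))_z-b\bigr)
\in\Z\oplus\Z^{\z},
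\]
taken modulo the values $(\mu,(n_z)_z)$ on periodic domains.

\begin{lem}\label{lem:top}
An admissible trivial pair has a unique homogeneous class $\Theta$ which reduces
to the top generator of $\SFH$. It is preserved by the equivalences in
\textup{(F1)}. In an admissible triple of trivial pairs, $m(\Theta,\Theta)=\Theta$
if the middle family is equivalent to one of the other two.
\end{lem}

\begin{proof}
The equivalences in (F1) are homogeneous and commute with reduction, so for the
first two claims we may use the standard example. Let
$\theta=(\theta^+,\dots,\theta^+)$. The periodic domains are spanned by the
components $A_k$ of the complement of one family, and by thin domains on which
$\mu$ and all $n_z$ vanish. Suppose that $u^b\y\ne0$, that $\y$ contains $j$ points
$\theta^-$, and that $\operatorname{gr}(\theta,u^b\y)=(d,0)$. Then
$u^b=u(\sum a_kA_k)$ with $a_k\ge0$, only planar $A_k$ occur, and
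$d=j+2\sum a_k$. Thus $\theta$ is alone in its degree, and $\del\theta$ involves no
variables. The thin bigons cancel in pairs, so $\del\theta=0$, and
$\Theta=[\theta]$.

In the last claim, every periodic domain of the triple is a sum of periodic domains
of pairs, so $m(\Theta,\Theta)$ is homogeneous. Its reduction is the top generator,
because handleslide maps on $\SFH$ are relatively graded isomorphisms
\cite{J06,JTZ}.
\end{proof}

For other colorings, $\Theta$ denotes the image of this class.

\section{Tubes and the naturality of tangle Floer homology}\label{sec:tubes}

\subsection{Attaching a tube}
Attach a tube to an admissible pair or triple at two points $w_1,w_2$ away from the
curves and basepoints. Add to each family a small Hamiltonian translate of its belt
circle. The result is admissible, since a nonzero periodic domain supported between
the translates has both signs. Define
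\[
\iota(\x)=\x\times\theta^+,\qquad \pi(\x\times\theta^-)=\x,\qquad
\pi(\x\times\theta^+)=0.
\]
The following proof adapts \cite[Theorem 5.1 and Lemma 6.4]{OS08}. It uses
compactness and gluing under neck stretching \cite[Appendix A]{L}: curves converge
to broken curves on the two sides which match over the necks, and each transversally
cut out matched pair is the limit of a unique family.

\begin{lem}\label{lem:tube}
For long necks, $\iota$ and $\pi$ are chain maps which commute with continuation
maps, and
\[
m(\iota x,\iota y)=\iota\, m(x,y),\qquad
\pi\, m(x,\iota y)=m(\pi x,y),\qquad
\pi\, m(\iota x,y)=m(x,\pi y).
\]
For a trivial pair, $\iota\Theta=\Theta$.
\end{lem}

\begin{proof}
Cap the tube off to a sphere. A polygon in the new diagram consists of polygons
$\psi$ on $\Sigma$ and $\psi_0$ on the sphere, with the same multiplicities $k_j$ at
$w_j$. Let $\epsilon$ be the number of points $\theta^-$ in the output minus the
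number in the inputs. A hemisphere has index $2$, so
$\mu(\psi_0)=2k_1+2k_2+\epsilon$, and
\begin{equation}\label{eq:neck}
\mu(\psi\#\psi_0)=\mu(\psi)+\mu(\psi_0)-2k_1-2k_2=\mu(\psi)+\epsilon.
\end{equation}
The identities to be proved concern only coefficients with $\epsilon\ge0$.

If the polygon contributes for arbitrarily long necks, then $\psi$ has a broken
holomorphic representative. Since $\psi$ is effective, any boundary degeneration or
closed component in it has index at least $2$. For $\epsilon=1$, the only possibility
is therefore a constant strip $\psi$ together with a thin bigon. The two bigons
cancel.

For $\epsilon=0$, the limit on $\Sigma$ is a single rigid curve. Let $d_j$ be the set
of $k_j$ interior points of the strip or triangle over which this curve meets $w_j$.
Generically all these points are distinct. The limit on the sphere meets $w_j$ exactly
over $d_j$. It has no sphere bubble because $d_1\cap d_2=\emptyset$, and no disk bubble
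because the points are interior. No thin bigon breaks off, since the remainder would
solve a problem of negative index. Hence the rigid curve is counted $\nu(d_1,d_2)$
times, where $\nu(d_1,d_2)$ is the number of polygons in the sphere, with the given
corners, which meet $w_j$ exactly over $d_j$.

We show by induction that $\nu=1$ modulo $2$. For empty $d_j$, we are counting the
constant strip, or a product with the unit of $H^*(S^1)$. Otherwise, move one point
$q\in d_j$ along a generic path to a point on an edge of the strip or triangle. The
solutions form a one-manifold. Its ends at the start of the path number $\nu(d_1,d_2)$.
Ends where a thin bigon breaks off occur in pairs. At the end of the path, a limit
consists of a solution with $q$ omitted and a disk bubble. The bubble is the hemisphere
containing $w_j$. Its parametrization is fixed by one boundary point and one interior
point, so it is unique and regular. Thus omitting $q$ does not change $\nu$ modulo $2$.
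This proves the identities.

Finally, $\iota$ is homogeneous by \eqref{eq:neck}. The maps $\iota$ and $\pi$ form a
short exact sequence whose quotient is the old complex shifted down by one. So $\iota$
induces an isomorphism between the top degrees of $\SFH$, and $\iota\Theta=\Theta$.
\end{proof}

We also need to compare different ways of stretching.

\begin{lem}\label{lem:necks}
Modify an admissible pair by several tubes and stabilizations. Choose circles which cut
off $\Sigma$ minus some disks, with its old curves, from all the new curves. Fix the
almost complex structure on the old side. If the necks at these circles stay long enough,
then a change of their lengths, or of the structure on the new side, has continuation map
equal to the identity plus terms which decrease the number of points $\theta^-$.
\end{lem}

\begin{proof}
The index of a contributing class is $0$, and as in \eqref{eq:neck} it equals
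$\mu(\phi)+\epsilon$, where $\phi$ is its part on $\Sigma$. By compactness, $\phi$ has a
broken representative for a translation invariant structure. So $\mu(\phi)\ge0$, with
equality only if $\phi$ is constant. If $\epsilon\ge0$, then $\phi$ is constant. The domain
is then a nonnegative sum of thin bigons and has index $0$, so it is zero.
\end{proof}

It follows that the maps $\iota$ and $\pi$ for distinct tubes, and stabilization maps,
all commute with one another. It also follows that when $w_1$ and $w_2$ lie in a small
disk, $\iota$ and $\pi$ have the same formulas for a single long neck around that disk.

\subsection{Naturality}\label{sec:nat}
We use the criterion of Juh\'asz, Thurston and Zemke \cite[Theorem 2.38]{JTZ}. Suppose
that isomorphisms are assigned to equivalences of $\al$, equivalences of $\be$,
stabilizations and diffeomorphisms. Their composition along a path of diagrams of a fixed
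sutured manifold depends only on the endpoints, provided that:
\begin{enumerate}
\item equivalences of each kind, and diffeomorphisms, compose functorially;
\item moves of different kinds commute, as do disjoint stabilizations;
\item a diffeomorphism of $(\Sigma,\z)$ isotopic to the identity acts as the corresponding
isotopy of the curves;
\item a simple handleswap acts trivially.
\end{enumerate}
A simple handleswap is a loop supported in a genus two summand with curves
$(\al_0,\be_0)$, which is initially a double stabilization. It consists of a slide within
$\al_0$, a slide within $\be_0$, and a diffeomorphism of the summand.

\begin{prop}\label{prop:nat}
The Floer homologies of any two admissible diagrams of an $\A$-tangle are canonically
isomorphic. Diffeomorphisms act functorially, and isotopic diffeomorphisms act equally.
\end{prop}

\begin{proof}
To an equivalence assign multiplication $\Phi$ by $\Theta$. If the triple is not
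admissible, pass through an intermediate family wound as in Lemma~\ref{lem:wind}. By (F2)
and Lemma~\ref{lem:top}, any two choices can be compared through a third wound family. For
the same reasons the maps $\Phi$ compose correctly, and those for $\al$ commute with those
for $\be$. They are isomorphisms by (F1). Together with (F3) and Lemma~\ref{lem:necks},
this gives (1) and (2).

For (3), the map $d\mapsto\Phi^{-1}d_*$ is a homomorphism on a connected group, so we may
assume that $d$ is close to the identity. Fix translates $\al',\be'$. The maps $\Phi$ from
$(\al,\be)$ and from $(d\al,d\be)$ to $(\al',\be')$ count finitely many regular triangles,
and these persist under a small perturbation. So the two maps correspond under $d_*$, which
proves (3).

For (4), define a map into each of the three diagrams of the loop by
\[
\sigma(x)=m(\iota x,\Theta),\qquad
\iota x\in\HF(\al\cup\al_0,\be\cup\al_0),\quad
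\Theta\in\HF(\be\cup\al_0,\be\cup\be_0).
\]
Here $\iota$ attaches two tubes with belt circles $\al_0=\{a_1,a_2\}$, and repeated curves
stand for translates. For the first diagram, $\sigma$ is the stabilization isomorphism, by
(F3) and Lemma~\ref{lem:necks}. It is therefore enough to show that $\sigma$ commutes with
the three moves. For the diffeomorphism, use Lemmas~\ref{lem:top} and~\ref{lem:necks}. For
the slide in $\be_0$, use (F2) and Lemma~\ref{lem:top}. For the slide of $a_1$ over $a_2$,
these two facts reduce the claim to the same claim for $\iota$, with the slide made in both
families. Attach the tube of $a_2$ last. The slide then comes from an isotopy of $a_1$ across
a foot of that tube, and the tube map commutes with this isotopy by Lemma~\ref{lem:tube}. By
(3), the isotopy acts as a diffeomorphism supported in the summand. This preserves
$\x\times\theta^+$ by Lemma~\ref{lem:necks}.
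\end{proof}

We call the canonical isomorphisms \emph{transition maps}. They commute with changes of
coefficients. They also commute with erasing arcs of color $1$, as long as the remaining
tangle is balanced. Indeed, erasing changes neither the curves counted nor their weights. It
preserves $\Theta$, since $\Theta$ is obtained from $\theta$ by the equivalences of (F1).

\section{Handles and vertical cobordisms}\label{sec:vertical}

Call $(W,F)$ \emph{vertical} if $F\cong T\times I$, with $T'=T\times\{1\}$. A neighborhood of
$F\cup\del_hW$ then has a product structure, unique up to an isotopy which may move $M'$.
Fact (F4) applies to its complement.

\subsection{One-handles and three-handles}
Given the two feet of a one-handle, take a Heegaard surface which meets each in its
equatorial disk. Attaching a tube gives a diagram for the outgoing tangle, and we assign
$\iota$ to the handle. To the reversed cobordism, which is a three-handle, we assign $\pi$.

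Any two such diagrams are related by moves which fix the feet. To see this, stabilize until
the two surfaces are isotopic. The isotopy carries the feet along framed paths which begin
and end on the second surface. On each component, the map
$\pi_1(\Sigma\setminus\z)\to\pi_1(M\setminus T)$ is onto, and so is
$\pi_1SO(2)\to\pi_1SO(3)$. So the paths can be deformed into that surface, and then undone by
an isotopy which preserves it. Lemmas~\ref{lem:tube} and~\ref{lem:necks} now show that $\iota$
and $\pi$ commute with the transition maps.

\subsection{Two-handles}
Let $L\subset M\setminus T$ be a framed link. Take a Heegaard surface $\Sigma$ for its
exterior, counting the boundary tori as part of $\del^+$. Let $\al$ describe the lower side.
Let $\be$ and $\ga$ describe the upper side after the tori are filled along the meridians and
along the framings, respectively. We call such a triple \emph{subordinate} to $L$.

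The pair $(\be,\ga)$ is trivial: for suitable curves, it consists of $\del^+M$ with tubes and
with one stabilization for each component of $L$. The four-manifold of the triple becomes the
trace $W(L)$ when three-handles are attached along the spheres of these tubes
\cite[Proposition 4.3]{OS06}. So $\Spc(W(L))$ is identified with the set of $\Spc$ structures of
the triple which are standard on $(\be,\ga)$. For an admissible triple, put
\[
f_{L,\ft}(x)=m_\ft(x,\Theta).
\]

\begin{lem}\label{lem:link}
The map $f_{L,\ft}$ is independent of the triple and invariant under handle slides. It commutes
with the maps of disjoint one-handles and three-handles. If $L=L_1\amalg L_2$, then
$f_{L_2,\ft_2}f_{L_1,\ft_1}$ is the sum of $f_{L,\ft}$ over all $\ft$ which extend $\ft_1$ and
$\ft_2$.
\end{lem}

\begin{proof}
Two triples on one surface have equivalent families. By Lemma~\ref{lem:wind}, both can be changed
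into a common third triple, one family at a time, through admissible quadruples. Each step
preserves the map, by (F2) and Lemma~\ref{lem:top}. Stabilization preserves it by (F3) and the
identity $\iota\Theta=\Theta$. Independence now follows from (F4).

For a slide, let $K$ be a genus two handlebody containing the two circles and the sliding arc as a
spine. Choose $\Sigma$ to be a Heegaard surface for the complement of $K$ and the other circles.
Then one triple is subordinate to both links. The $\Spc$ labels agree, because both traces are
obtained by adding four-balls to the union of their two ends with the product of this complement
and $I$.

A tube turns a subordinate triple into a subordinate triple, so the commutation statements are the
identities of Lemma~\ref{lem:tube}.

For the last claim, use a surface for the exterior of $L$. Let $\be,\ga,\de$ describe its upper side
after no surgery, surgery on $L_1$, and surgery on $L$. Choose these curves so that each tube carries
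three translates and each torus summand is as in (F3). The periodic domains of $(\be,\ga,\de)$ are
then sums of those of $(\be,\ga)$ and $(\ga,\de)$, so $m(\Theta,\Theta)$ is homogeneous. Only the thin
regions miss $\z$, and in them there is one small triangle on each tube and torus. So the reduction
of $m(\Theta,\Theta)$ is the top generator, and $m(\Theta,\Theta)=\Theta$. Now wind $\al$ and apply
(F2).
\end{proof}

\subsection{Invariance and composition}

\begin{prop}\label{prop:vertical}
Vertical cobordisms induce invariant maps $f_{W,\ft}$ which satisfy parts \textup{(1)} and
\textup{(2)} of Theorem~\ref{thm:maps}.
\end{prop}

\begin{proof}
Choose a decomposition as in (F4). Compose the maps of the one-handles, the link of two-handles, the
three-handles and the final diffeomorphism. Note that $\ft$ is determined by its restriction to the
two-handle layer.

We check the moves of (F4). Isotopies are covered by Proposition~\ref{prop:nat}, and slides of
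two-handles by Lemma~\ref{lem:link}. One-handles can be reordered by Lemma~\ref{lem:necks}, and a
slide of the last one is an isotopy of its feet (compare \cite{J18}). The case of three-handles is
dual.

A canceling pair is born in a ball. By Lemma~\ref{lem:link}, its two-handle can be attached separately
from the others, with only one term in the sum. Let $a,a'$ be translates on a torus and let $b$ meet
each once. For a pair of indices $1,2$, the connected sum of $(\al,\be,\be')$ with $(a,a',b)$ is
subordinate to the two-handle, where $\be'$ is a translate of $\be$. For a pair of indices $2,3$, use
$(a,b,a')$. In each case (F3) and Lemma~\ref{lem:necks} identify the composite with a transition map.
This proves invariance, and (1) is immediate.

For (2), move the one-handles of $W_2$ below the two-handles and three-handles of $W_1$. Then move the
three-handles of $W_1$ above the two-handles of $W_2$. By Lemmas~\ref{lem:necks} and~\ref{lem:link}, the
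composite is unchanged. The last part of Lemma~\ref{lem:link} merges the two links.
\end{proof}

\section{Flat surfaces and changes of coefficients}\label{sec:flat}

\subsection{Adapted diagrams}
Let $T$ and $T'$ be disjoint colored balanced tangles in one three-manifold $Y$, and fix
$\fs\in\Spc(Y)$.

\begin{defn}
A \emph{flat surface} from $T$ to $T'$ is a compact oriented surface $F\subset Y$ without closed
components such that
\[
\del F=-T\cup T'\cup\del^-F\cup\del^+F,
\]
where $\del^\pm F=F\cap\del^\pm Y$ consists of arcs. All arcs of $T\cup T'$ in a component $F_c$ must
have the same color $u_c$.
\end{defn}

In the boundary orientation, $\del^+F$ runs from $T'$ to $T$. Following \cite[Definition 4.3]{J08}, call
a diagram $(\Sigma,\al,\be,\z\cup\z')$ for $T\cup T'$ \emph{adapted} to $F$ if
\[
F=(\del^-P\times[-1,0])\cup(P\times\{0\})\cup(\del^+P\times[0,1])
\]
inside the product region $\Sigma\times[-1,1]$. Here $P\subset\Sigma$ is a subsurface, oriented as
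$\Sigma$ is, with corners at $\z\cup\z'$. Its edges form two sets $\del^\pm P$, and
\[
\al\cap\del^-P=\emptyset,\qquad \be\cap\del^+P=\emptyset.
\]
A subordinate triple is adapted if in addition $\ga\cap\del^+P=\emptyset$.

\begin{lem}\label{lem:adapted}
Admissible adapted diagrams exist. So do admissible adapted triples subordinate to any framed link
$L\subset Y\setminus F$.
\end{lem}

\begin{proof}
Let $P$ be an abstract copy of $F$ with the arcs of $T\cup T'$ collapsed to corners, and let $Q$ be a
slight enlargement of $P$. Identify a neighborhood of $F$ with the neighborhood
\[
(\operatorname{nd}(\del^-P)\times[-1,0])\cup(Q\times[-\varepsilon,\varepsilon])
\cup(\operatorname{nd}(\del^+P)\times[0,1])
\]
of the model surface. Let $U^\pm$ be the union of its upper, respectively lower, half with a collar of
$\del^\pm Y$. The surface $Q$ is obtained from the disks $\operatorname{nd}(\del^\pm P)$ by adding bands.
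Hence $U^\pm$ is a collar with one-handles attached, and their cocores miss $\del^\pm P$. The two pieces
meet along $Q$.

The rest of $Y\setminus\operatorname{nd}(L)$ is a cobordism from the remaining inner boundary of $U^-$ to
that of $U^+$, together with the tori around $L$. Each of its components reaches $\del Q$, and so meets
both ends. Decompose it by (F4), and let $\Sigma$ be the union of $Q$ with the middle level. The cocores of
the handles on the two sides, chosen after filling the tori, give the required curves. Finally apply
Lemma~\ref{lem:wind}, avoiding $\del^-P$ for $\al$ and $\del^+P$ for the other families.
\end{proof}

\subsection{The map of a flat surface}
Put $k_c(\x)=|\x\cap P_c|$, and let $\z_c$ and $\z'_c$ be the corners of $P_c$ in $\z$ and $\z'$. Let
$\psi$ be a strip from $\x$ to $\y$, or a triangle in an adapted triple with first input $\x$ and output
$\y$. Then
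\begin{equation}\label{eq:key}
k_c(\x)+n_{\z'_c}(\psi)=n_{\z_c}(\psi)+k_c(\y).
\end{equation}
To see this, walk along $\del^+P_c$ from $\z'_c$ to $\z_c$. The multiplicity of $\psi$ changes only at
$\al$. It drops by one where the $\al$-part of $\del\psi$ enters $P_c$, and rises by one where that part
leaves. The $\al$-part runs from $\x$ to $\y$ and never crosses $\del^-P_c$, so it enters
$k_c(\y)-k_c(\x)$ more times than it leaves. (With the opposite convention for the direction of
$\del\psi$, one gives $P$ the opposite orientation throughout.)

By \eqref{eq:key}, the formula
\[
\rho_F(\x)=\prod_c u_c^{k_c(\x)}\cdot\x
\]
defines a chain map $\CF(Y,T,\fs)\to\CF(Y,T',\fs)$. The two complexes count the same curves, weighted by
$\z$ and by $\z'$.

The numbers $k_c$ have an intrinsic meaning. Represent a relative $\Spc$ structure of $(Y,T\cup T')$ by a
vector field $\xi$ which is tangent to $T\cup T'$ and normal to $\del Y$. Along $\del F$, the normal vector
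of $F$ is a nowhere zero section of $\xi^\perp$. Let $e_c(\xi)$ be the Euler number of $\xi^\perp|_{F_c}$
relative to this section. In an adapted diagram,
\begin{equation}\label{eq:euler}
e_c(\xi_\x)=\chi(F_c)-|\pi_0(T\cap F_c)|+2k_c(\x).
\end{equation}
Indeed, the gradient field is standard near $F$ and gives the first two terms. The field $\xi_\x$ differs
from it only near the flow lines through $\x$, and each of these lines which crosses $P_c$ adds $2$. Compare
\cite[Lemmas 3.10 and 5.4]{J08}.

\begin{prop}\label{prop:flat}
The map $\rho_F:\HF(Y,T,\fs)\to\HF(Y,T',\fs)$ is independent of the adapted diagram. It depends on $F$ only
through the partition of $T\cup T'$ into the sets $F_c\cap(T\cup T')$, the numbers $\chi(F_c)$, and the
functions $e_c$ on relative $\Spc$ structures over $\fs$.
\end{prop}

\begin{proof}
Let
\[
\widetilde\A=\A[a_c,b_c]/(a_cb_c-u_c),
\]
with one pair of variables for each $c$. Color $T\cap F_c$ by $a_c$ and $T'\cap F_c$ by $b_c$. The arcs
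$\del^\pm F$ pair the ends of $T$ with those of $T'$, so each boundary component has the same product of
colors as before. This is therefore a coloring of $T\cup T'$. Let $\widetilde C$ be its complex.

Grade $\widetilde\A$ by $\Z^{\pi_0(F)}$, giving $a_c$ and $b_c$ degrees $+1$ and $-1$ in the $c$th coordinate.
Each graded piece is free of rank one over $\A$. Give $\x$ the degree $(k_c(\x))_c$. By \eqref{eq:key}, the
differential of $\widetilde C$ preserves this grading. By \eqref{eq:euler}, the degree of a generator is a
function of its relative $\Spc$ structure, and this function depends only on the data in the statement. A
meridian of $T\cap F_c$ or $T'\cap F_c$ changes $e_c/2$ by $\pm1$, with the signs dictated by \eqref{eq:key},
so the same function gives the degrees of monomial multiples of generators. Hence, by (F1), transition maps
preserve the grading. In particular, the homology of the degree zero part $\widetilde C_0$ is independent of
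the diagram.

The substitutions $(a_c,b_c)\mapsto(u_c,1)$ and $(a_c,b_c)\mapsto(1,u_c)$ erase $T'$ and $T$, respectively.
They give maps
\[
\CF(Y,T,\fs)\xleftarrow{\ v\ }\widetilde C_0\xrightarrow{\ h\ }\CF(Y,T',\fs),
\]
which commute with transition maps on homology. Since $k_c(\x)\ge0$, the elements
$\prod_c b_c^{k_c(\x)}\cdot\x$ form an $\A$-basis of $\widetilde C_0$. The map $v$ sends such an element to
$\x$, and $h$ sends it to $\rho_F(\x)$. So $v$ is an isomorphism of complexes, and $\rho_F=h\circ v^{-1}$.
\end{proof}

In particular, $\rho_F$ is natural under diffeomorphisms and isotopies.

\subsection{Two relations}

\begin{prop}\label{prop:relations}
\textup{(a)} If $F$ is the union of flat surfaces $F_1$ from $T$ to $T'$ and $F_2$ from $T'$ to $T''$, meeting
along $T'$, then $\rho_F=\rho_{F_2}\circ\rho_{F_1}$.

\textup{(b)} Let $B$ be a cobordism from $Y$ to $Y'$ which is a product near $F\cup\del Y$. Write $f_B^T$ and
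$f_B^{T'}$ for its maps with the surfaces $T\times I$ and $T'\times I$. Then, in each $\Spc$ structure,
\[
\rho_F\circ f_B^{T}=f_B^{T'}\circ\rho_F.
\]
\end{prop}

\begin{proof}
(a) The tangle $T'$ corresponds to arcs $\tau\subset P$ from $\del^-P$ to $\del^+P$. Carry out the proof of
Lemma~\ref{lem:adapted} with the forests $\del^\pm P\cup\tau$ when choosing the bands and when winding. Then no
curve meets $\tau$. Shrinking each arc of $\tau$ to a point gives a diagram adapted to both $F_1$ and $F_2$, and
the exponents add.

(b) By (F4), decompose $B$ into handles attached away from $F\cup\del Y$. For a one-handle or three-handle, take
an adapted diagram and move the feet, in the complement of $F$, onto $\Sigma\setminus P$. Then
$\theta^\pm\notin P$, so $\rho_F$ commutes with $\iota$ and $\pi$. For the two-handles, take an adapted triple.
The relation then holds for each triangle separately, by \eqref{eq:key}.
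\end{proof}

\section{The cobordism map and the composition law}\label{sec:map}

\subsection{Definition and invariance}
Let $(W,F)$ be any colored cobordism. Since $F$ has no closed components, it has a trivialized tubular
neighborhood $F\times D^2$. After adding collars at both ends, let $N$ be the union of the collar of $M$ with
$F\times D^2$, and let $V$ be the rest of $W$. They meet along
\[
Y=\bigl(M\setminus(T\times D^2)\bigr)\cup(F\times S^1)\cup(T'\times D^2).
\]
Regarding $D^2$ as the unit disk in $\mathbb C$, put
\[
F^\flat=(F\times\{1\})\cup(T'\times[0,1])\subset Y.
\]
This is a flat surface from $T\times\{1\}$ to $T'\times\{0\}$.

Pushing $T$ radially to $T\times\{1\}$ in the collar makes $N$ a vertical cobordism. It consists of one-handles
only, because $F$ is obtained from a neighborhood of $T\cup\del^-F\cup\del^+F$ by adding bands. In particular,
both tangles in $Y$ are balanced and colored, and compatible $\Spc$ structures on $N$ and $V$ glue uniquely. The
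cobordism $V$ is vertical as well, with the surface $T'\times I$ in the collar of $M'$. Define
\begin{equation}\label{eq:def}
f_{W,F,\ft}=f_{V,\ft|_V}\circ\rho_{F^\flat}\circ f_{N,\ft|_N}.
\end{equation}

\begin{lem}\label{lem:framing}
This map is independent of the trivialized tubular neighborhood.
\end{lem}

\begin{proof}
Tubular neighborhoods are unique up to an isotopy of $(W,F)$ and a change of framing $g:F\to S^1$. An isotopy does
not affect the map, by Proposition~\ref{prop:nat}. So we may deform $g$ to equal $1$ near $T\cup\del^-F\cup\del^+F$,
which is a disjoint union of arcs. Then $N$, $V$, $Y$ and the two tangles in $Y$ are unchanged. The surface $F^\flat$
is replaced by its image under the fiberwise rotation $g$, which has the same boundary. By
Proposition~\ref{prop:flat}, it suffices to compare the Euler numbers $e_c(\xi)$ of the two surfaces for $\xi$ over
$\ft|_Y$.

The bundle $\xi^\perp$ is the determinant line of $\ft|_Y$. It therefore extends over $F\times D^2$, where it is
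trivial. Both surfaces lie in $F\times D^2$. In a fixed trivialization, each Euler number is the winding number of the
normal section along the common boundary. The two sections differ only along $T'$, and there they differ by $g$. The
difference of the Euler numbers is thus, up to sign, the degree of $g$ on $\del F_c$. This degree is zero because $g$
extends over $F_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:maps}}
Invariance follows from Lemma~\ref{lem:framing}. Naturality in $\M$ holds because every map is induced by a chain map
over $\A$.

We prove (2) first. Let $T,T',T''$ be the three tangles. Choose a trivialized neighborhood of $F=F_1\cup F_2$, and use
its restrictions for $F_1$ and $F_2$. By a radial isotopy we may shrink the strips $T'\times[0,1]$ and
$T''\times[0,1]$. The three flat surfaces then become $F_1\times\{1\}$, $F_2\times\{1\}$ and their union. Let $E_j$ be
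the complement of $F_j\times D^2$ in $W_j$. We can build $W$ from $M$ in either of the orders
\[
F_1\times D^2,\ \ E_1,\ \ F_2\times D^2,\ \ E_2
\qquad\text{or}\qquad
F_1\times D^2,\ \ F_2\times D^2,\ \ E_1,\ \ E_2.
\]
Indeed, the two middle pieces are attached on opposite sides of the annuli $T'\times S^1$, which we thicken to keep the
pieces apart. With collars included, call the resulting layers $N_1,V_1,N_2,V_2$ in the first order and
$N_1,B,C,V_2$ in the second. Then
\[
V_1\cup N_2=B\cup C,\qquad N_1\cup B=N,\qquad C\cup V_2=V
\]
as vertical cobordisms, with strands $T'$, $T$ and $T''$ respectively. The layer $B$ is a product near
$F_1\times\{1\}$, and $C$ is a product near $F_2\times\{1\}$. Propositions~\ref{prop:vertical}
and~\ref{prop:relations} give
\begin{align*}
f_{W_2,F_2,\ft_2}\,f_{W_1,F_1,\ft_1}
&=f_{V_2}\,\rho_{F_2}\,f_{N_2}\,f_{V_1}\,\rho_{F_1}\,f_{N_1}\\
&=f_{V_2}\,\rho_{F_2}\,f_C^{T'}\,f_B^{T'}\,\rho_{F_1}\,f_{N_1}\\
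&=f_{V_2}\,f_C^{T''}\,\rho_{F_2}\,\rho_{F_1}\,f_B^{T}\,f_{N_1}
=\sum_{\ft}f_{V,\ft|_V}\,\rho_F\,f_N.
\end{align*}
The layers $N_1$, $N_2$ and $B$ consist of one-handles. So the only sum over $\Spc$ structures arises when $C$ is
joined to $V_2$. It runs over those $\ft$ with prescribed restrictions to $W_1\cup N_2$ and to $V_2$. These are exactly
the $\ft$ which extend $\ft_1$ and $\ft_2$.

For (1), consider $(M,T)\times I$. Both $N$ and $V$ are products, and $P$ can be taken to be a union of thin bigons
missing all curves. So the map is invertible. By (2) it is idempotent, and hence it is the identity. For any vertical
cobordism, \eqref{eq:def} is this map followed by the map of Proposition~\ref{prop:vertical}. The two definitions
therefore agree, and (1) follows.

For (3), let $W(L)$ be the two-handle layer of $V$. Restriction embeds $\fT$ as an affine set in $\Spc(W(L))$, and only
the factor $f_{L,\ft}$ varies with $\ft\in\fT$. If $\fT$ is isotropic, so is its restriction. One admissible triple then
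computes all the maps $f_{L,\ft}$, and it has finitely many contributing triangles.

Suppose instead that the colors act locally nilpotently. Choose a triple in which the group of all periodic domains is
positive for some $\ft\in\fT$. It is admissible for each single element of $\fT$, since this condition involves only the
restrictions to the three pairs. On a given chain, only triangles with bounded $n_\z$ contribute. By Dickson's lemma and
the inequality $n_\z(\cP)>0$, there are finitely many of them. \qed

\subsection{Proof of Theorem~\ref{thm:functor}}
When the three sums are finite, the functor identity follows by adding Theorem~\ref{thm:maps}(2) over $\ft_1\in\fT_1$ and
$\ft_2\in\fT_2$.

For the composite set $\fT$, the group $H(\fT)$ is the sum of the images of $H(\fT_1)$ and $H(\fT_2)$. Indeed, given
$\eta\in H(\fT)$, choose $\eta_j\in H(\fT_j)$ whose duals are the restrictions of $\PD\,\eta$. By the Mayer--Vietoris
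sequence, $\eta-\eta_1-\eta_2$ is carried by the ends of $W_1$ and $W_2$, and classes in the ends of $W_j$ belong to
$H(\fT_j)$. The two images are orthogonal. So $\fT$ is isotropic if and only if both $\fT_1$ and $\fT_2$ are. Assign
$f_{W,F,\fT}$ to isotropic morphisms and zero to all others. By Theorem~\ref{thm:maps}, this is a functor extending the
action of diffeomorphisms. The last assertion follows from Theorem~\ref{thm:maps}(3). \qed

\section{Comparison and special cases}\label{sec:special}

\subsection{Band maps}
The following comparison is the only place where we use results of \cite{AE}. Nothing above depends on it.

\begin{prop}\label{prop:compare}
For a stable cobordism, $f_{W,F,\ft}$ is the map of Alishahi and Eftekhary.
\end{prop}

\begin{proof}
An ordered spanning set of arcs \cite[\S6.1]{AE} writes a stable cobordism as one-handles, followed by bands which each join
two distinct strands, followed by a vertical cobordism. The class $\ft$ is determined by its restrictions to these pieces.
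Both constructions obey the composition law, and their definitions agree on vertical cobordisms. It remains to treat one band.

Its cobordism is the graph in $M\times I$ of a function on a flat surface $F\subset M$. Choose the framing to point upward.
The upward segments from $F^\flat$ to $M\times\{1\}$ then make $V$ a product near $F^\flat$. With the strands $T$, the cobordism
$N\cup V$ is a product. So Proposition~\ref{prop:relations}(b) shows that our map is $\rho_F$.

In the diagram of Lemma~\ref{lem:adapted}, wind only $\al$. The band, of color $u$, gives a square $P_c$ with corners
$z_1,z_1',z_2,z_2'$. One arc of a curve $\beta_1$ crosses it and joins the two edges $z_jz_j'$ of $\del^-P_c$. The other components
of $P$ can be taken to miss all curves. Push $\beta_1$ along these two edges across $z_1$ and $z_2$ to obtain $\gamma_1$. Draw it
so that it meets $\beta_1$ once inside $P_c$ and once outside, with $z_1$ and $z_2$ in the two bigons. Let the other curves of $\ga$
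be translates of those of $\be$.

The band map of \cite[\S6]{AE} is $m(\cdot,\theta)$ weighted by $\z$, where $\theta$ is the generator from which the bigons start.
With the weights $\z'$ instead, $m(\cdot,\theta)$ is a transition map for $T'$. The two weightings agree on $(\al,\ga)$, since both
families miss $\del^-P$. Walking along $\del^-P_c$, which meets only $\be$, gives
\[
n_{\z_c}(\psi)-n_{\z'_c}(\psi)=k_c(\x)-k_c(\theta)
\]
for a triangle with inputs $\x$ and $\theta$. The same count for either bigon shows that its initial point lies outside $P_c$, so
$k_c(\theta)=0$. The band map is therefore $\x\mapsto u^{k_c(\x)}\x$ followed by a transition map.
\end{proof}

Consequently, the specializations in \cite[\S8]{AE} to closed three-manifolds and to pointed links apply to the maps constructed here.

\subsection{A divergent sum}

\begin{example}\label{ex:diverge}
Let $M=S^2\times I$, with one vertical arc of color $u$, and let $\A=\M=\F[u]$. Then $\HF=\F[u]$. Let $W$ be the blow-up of $M\times I$ at
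a point off $T\times I$, with exceptional sphere $E$. Let $\ft_k$ satisfy $\langle c_1(\ft_k),E\rangle=2k+1$. By the blow-up formula
\cite[Theorem 3.7]{OS06}, it induces multiplication by $u^{k(k+1)/2}$. The set $\{\ft_k:k\text{ even}\}$ is affine, and the exponents for
even $k$ are all distinct. So the sum of these maps is not an endomorphism of $\F[u]$.
\end{example}

\end{document}
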